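\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\ee}{\mathfrak e}
\newcommand{\e}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gt}{\nabla_{\rm tan}}
\allowdisplaybreaks

\title{\bf The blow-up rate for strongly perturbed semilinear wave equations in the conformal regime without a non-characteristic assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
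We study strongly perturbed semilinear wave equations with conformal power in dimension $N\ge2$, and we determine the blow-up rate at characteristic as well as non-characteristic points. The squared energy norm on a section of the backward light cone is comparable to the inverse of the shortest remaining lifespan on that section. Hence the ODE rate holds if and only if the point is non-characteristic, and it is never exceeded by more than a factor $\exp(o(|\log(T-t)|^{1/2}))$. If the perturbation grows linearly in the derivatives, we have to exclude points where the blow-up graph is exponentially close to the light cone. The proof combines a bound on the dissipation, uniform in the vertex of the cone, with the Lorentz invariance of this dissipation and a critical Gagliardo--Nirenberg inequality on spheres.
\end{abstract}

\section{Introduction}

We are interested in the size, near a blow-up point, of real-valued solutions of
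\begin{equation}\label{gen}
\left\{\begin{array}{l}
\partial_t^2u=\Delta u+|u|^{p-1}u+f(u)+g(x,t,\partial u),\\[2pt]
(u,\partial_tu)(0)\in H^1_{loc,u}(\R^N)\times L^2_{loc,u}(\R^N),
\end{array}\right.
\qquad p=p_c\equiv1+\frac4{N-1},\quad N\ge2,
\end{equation}
where $\partial u=(\nabla u,\partial_tu)$ and the spaces are the uniformly local ones. The usual assumptions on the $C^1$ functions $f$ and $g$ are
\[
(H_f)\quad |f(u)|\le M\Big(1+\frac{|u|^p}{\log^a(2+u^2)}\Big),\ \ a>1,
\qquad\quad (H_g)\quad |g(x,t,v)|\le M(1+|v|).
\]
With $F(u)=\int_0^uf$, we will only need the following consequence of $(H_f)$:
\[
(H_f')\quad f(u)=o(|u|^p)\ \text{ as }|u|\to\infty,\qquad
(p+1)F(u)-uf(u)\le M\Big(1+\frac{|u|^{p+1}}{\log^a(2+u^2)}\Big),\ \ a>1.
\]
The model perturbation $f(u)=|u|^p\log^{-b}(2+u^2)$ satisfies $(H'_f)$ for every $b>0$, with $a=1+b$.

A blow-up solution is defined on its maximal influence domain $D=\{0\le t<T(x)\}$. The function $T$ is positive and $1$-Lipschitz, and its graph $\Gamma$ is the blow-up graph. A point $x_0$ is \emph{non-characteristic} if $T(x)\ge T(x_0)-\delta_0|x-x_0|$ near $x_0$ for some $\delta_0<1$, and \emph{characteristic} otherwise. As in \cite{H}, we work within the Cauchy theory in $H^1\times L^2$ (see \cite{GV} and \cite[Section 2]{KSV}). We use only two of its standard features, which the reader may take as the definition of a maximal solution.
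\begin{itemize}
\item[(P1)] Locally in $D$, $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$. The equation and the local energy and momentum identities hold in distributions.
\item[(P2)] There are $\e_1,r_1>0$ such that $T(x)>t+r$ whenever $r\le r_1$, $\overline B(x,r)\times\{t\}\subset D$ and $\int_{B(x,r)}(r|\partial u(t)|^2+r^{-1}u(t)^2)\le\e_1$.
\end{itemize}

For a vertex $(x_0,T_0)$, the similarity variables are
\begin{equation}\label{scaling}
y=\frac{x-x_0}{T_0-t},\quad s=-\log(T_0-t),\quad w(y,s)=(T_0-t)^{\alpha}u(x,t),\qquad \alpha=\frac2{p-1}=\frac{N-1}2 .
\end{equation}
Unless another vertex is specified, $T_0=T(x_0)$. With $B=B(0,1)$, we set
\begin{gather*}
m(s)=\|w(s)\|_{H^1(B)}^2+\|\partial_sw(s)\|_{L^2(B)}^2,\\
\|(w_1,w_2)\|_\HH^2=\int_B\big(w_2^2+|\nabla w_1|^2-(y\cdot\nabla w_1)^2+w_1^2\big)dy .
\end{gather*}

When $f\equiv g\equiv0$ and $1<p\le p_c$, Merle and Zaag \cite{MZ03,MZ05a,MZ05b} used the Lyapunov functional of Antonini and Merle \cite{AM} to prove that, at a non-characteristic point and for $s$ large,
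\begin{equation}\label{ode}
0<\e_0\le m(s)\le K .
\end{equation}
This says that $u$ blows up at the rate of the ODE $u''=u^p$. Hamza and Zaag \cite{HZ1,HZ2} extended \eqref{ode} to perturbations of lower power. Hamza and Saidi reached the class $(H_f)$ for $p<p_c$ in \cite{HS1}, and for radial solutions with $p=p_c$ and $a>2$ in \cite{HS2}. The work closest to ours is that of Hamza \cite{H}. It establishes \eqref{ode} for \eqref{gen} without symmetry, under $(H_f)$ with $a>2$ and $(H_g)$, at non-characteristic points.

Much less is known at characteristic points. For $N=1$ and the pure power, there is a bound in a weighted energy space \cite{MZ07} and a complete description of the solution \cite{MZ12a,MZ12b,CZ}. Hamza and Zaag \cite{HZ26} recently extended that bound, still for $N=1$, to the nonlinearity $|u|^{p-1}u\log^{-b}(2+u^2)$ with $b>0$. For the same nonlinearity with $N\ge2$ and $p=p_c$, which is not of the form \eqref{gen}, the rate is found in \cite{H26} at non-characteristic points only. For $N\ge2$ and the pure power or Klein--Gordon equation, the estimates of \cite{MZ05b} and of Killip, Stovall and Vi\c san \cite{KSV} at an arbitrary point degenerate near the boundary of the cone. In all these works, the passage to unweighted norms is a covering argument which needs $x_0$ to be non-characteristic.

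Our aim is to find what replaces \eqref{ode} at an arbitrary point. We assume that \emph{at least one} of the following two conditions holds:
\begin{align}
&|g(x,t,v)|\le M\Big(1+\frac{|v|}{\log^{a/2}(2+|v|)}\Big)\quad\text{for some }a>1,\tag{$A_1$}\label{A1}\\
&T(x)\ge T(x_0)-|x-x_0|+e^{-1/|x-x_0|}\quad\text{for all $x\ne x_0$ close to $x_0$}.\tag{$A_2$}\label{A2}
\end{align}
Under \eqref{A1}, for instance if $g\equiv0$, there is no restriction on $x_0$. Condition \eqref{A2} puts no further restriction on $g$, and it holds at every non-characteristic point.

\begin{thm}[\bf Estimate in the energy space]\label{t1}
Assume $(H_f')$ and $(H_g)$. Let $u$ be a blow-up solution of \eqref{gen} and $x_0\in\R^N$, and assume \eqref{A1} or \eqref{A2}. Then the closed backward light cone with vertex $(x_0,T(x_0))$ meets $\Gamma$ only at its vertex. Moreover, for all $s$ large,
\[
0<\e_0\le\|(w(s),\partial_sw(s))\|_\HH\le K,\qquad\int_s^{\infty}\!\!\int_{\partial B}(\partial_sw)^2\le K,
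\]
where $\e_0$ depends only on the equation, and $K$ also on $u$ and $x_0$.
\end{thm}

To state the main result, we introduce the shortest remaining lifespan on a section of the cone and its rescaled version:
\[
\delta(t)=\min_{|x-x_0|\le T(x_0)-t}\big(T(x)-t\big),\qquad\gamma(s)=\frac{\delta(t)}{T(x_0)-t}\in(0,1].
\]
The point $x_0$ is non-characteristic if and only if $\liminf_{s\to\infty}\gamma(s)>0$.

\begin{thm}[\bf Blow-up rate for equation \eqref{gen}]\label{t2}
Under the assumptions of Theorem \ref{t1}, there is $K=K(u,x_0)$ such that:

i) For all $s$ large,
\[
\frac1{K\gamma(s)}\le\|w(s)\|_{H^1(B)}^2+\|\partial_sw(s)\|_{L^2(B)}^2\le\frac K{\gamma(s)} .
\]

ii) For all $t$ close to $T(x_0)$,
\[
\frac1{K\delta(t)}\le\int_{B(x_0,T(x_0)-t)}\Big(|\partial_tu|^2+|\nabla u|^2+\frac{u^2}{(T(x_0)-t)^2}\Big)dx\le\frac K{\delta(t)} .
\]

iii) As $s\to\infty$, $\log m(s)=o(\sqrt s)$.
\end{thm}

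The following consequence is immediate.

\begin{cor}\label{cor}
Under the same assumptions, \eqref{ode} holds for $s$ large if and only if $x_0$ is non-characteristic. In all cases, as $x\to x_0$,
\[
T(x)-T(x_0)+|x-x_0|\ge|x-x_0|\exp\big(-o(|\log|x-x_0||^{1/2})\big).
\]
\end{cor}

\begin{rem}
In particular, the estimate of \cite{H} holds under $(H_f)$ and $(H_g)$ for all $a>1$. To our knowledge, Theorem \ref{t2} is new even for $f\equiv g\equiv0$. Unbounded $m$ does occur. By \cite{CZ,MZ12b}, for each integer $k\ge2$ the pure power equation has a solution depending on one space variable, and a point $x_0$, with $\gamma(s)\asymp s^{-(k-1)(p-1)/2}$.
\end{rem}

\begin{rem}
One case remains open. If $g$ satisfies $(H_g)$ but not \eqref{A1}, as a linear damping does, we say nothing about points where \eqref{A2} fails. We do not know whether such points exist. Corollary \ref{cor} shows that every other point satisfies \eqref{A2} with a wide margin.
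\end{rem}

For $p=p_c$, the Lyapunov functional dissipates only on $\partial B$ \cite{MZ05a}. We first bound this dissipation uniformly in the vertex. The perturbations are absorbed by a slowly varying weight, as in \cite{HS2,H}, but our weight is a function of the Lorentz distance to the vertex, and this removes the need for a covering at a non-characteristic point. As in \cite{KSV}, we write the dilation identity in the original variables and average over vertices. Doing so in every Lorentz frame, we find that the $L^2$ norm of $u$ does not concentrate on spheres. Since $p_c$ is the $L^2$-critical exponent in dimension $N-1$, the nonlinearity is then controlled by the tangential gradient.

Section \ref{s2} contains the proof of Theorem \ref{t1}, and Section \ref{s3} that of Theorem \ref{t2}. The energy identities are checked in Appendix \ref{app}.

Constants $C,c$ depend only on the equation. Constants $K$ may also depend on $u$ and $x_0$, but not on time or on the auxiliary vertices. Lowering $a$, we assume $1<a\le5/4$. We write
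\[
q=\frac{p+3}2=\frac{2N}{N-1},\quad \Psi(u)=\frac{|u|^{p+1}}{p+1}+F(u),\quad h=\Psi',\quad R=(p+1)\Psi-uh=(p+1)F-uf,
\]
and $G=g(x,t,\partial u)$. By $(H'_f)$,
\begin{equation}\label{AR}
|\Psi|\le C_0(1+|u|^{p+1}),\qquad uh-2\Psi\ge c|u|^{p+1}-C,\qquad R=o(|u|^{p+1}).
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{s2}

The proof has five parts:
\begin{itemize}
\item we record some energy identities in a backward cone;
\item we bound the dissipation, uniformly in the vertex;
\item we deduce non-concentration on spheres;
\item we prove the upper bound in $\HH$;
\item we study the unweighted energy and conclude.
\end{itemize}

Let $T_0=T(x_0)$ and $z_0=(x_0,T_0)$. Fix $\ell>0$, small in terms of the equation, with $t_0=T_0-\ell>0$. Put $s_0=-\log(\ell/2)$. Let $s^*\le\infty$ be the supremum of those $s$ for which $\overline B(x_0,e^{-s})\times\{T_0-e^{-s}\}\subset D$; all earlier sections then lie in $D$ as well. \emph{We assume for now that $s^*>s_0$.} This assumption is removed at the end of the section.

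Choose $\ell'\in(0,\ell]$ such that $\overline B(x_0,\ell+\ell')\times\{t_0\}\subset D$, and define the $1$-Lipschitz functions
\[
T^\sharp(x)=\min\big(T(x),\,T_0+\ell'-|x-x_0|\big),\qquad T^\flat(x)=\tfrac12\big(T^\sharp(x)+T_0-|x-x_0|\big).
\]
The function $\beta(x)=T^\sharp(x)-T_0+|x-x_0|$ is nonnegative and nondecreasing along rays from $x_0$, and
\[
T^\flat=T_0-|x-x_0|+\beta/2=T^\sharp-\beta/2\le T_0 .
\]
Let $D^\sharp=\{t_0<t<T^\sharp(x)\}$ and $D^\flat=\{t_0<t<T^\flat(x)\}$. Both sets contain the part of the open backward cone of $z_0$ above $t_0$. The cone of any vertex in $D^\sharp$ has its base, at time $t_0$, inside $\overline B(x_0,\ell+\ell')$. Therefore all integrals over the base which appear below are bounded by $K$.

\subsection{Energy identities}

Given a vertex $z=(x_1,T_1)$, we translate $x_1$ to $0$ and set
\begin{gather*}
\tau=T_1-t,\qquad\tau_0=T_1-t_0,\qquad \CC_z=\{|x|<\tau<\tau_0\},\qquad\phi=\tau^2-|x|^2,\\
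X=(\tau,x),\qquad Xu=\tau u_\tau+x\cdot\nabla u,\qquad Zu=Xu+\alpha u,\qquad\partial^*u=(u_\tau,-\nabla u),\\
\ee=\tfrac12|\partial u|^2-\Psi(u),\qquad\mathcal L=\tfrac12(|\nabla u|^2-u_\tau^2)-\Psi(u),\qquad J=Zu\,\partial^*u+\mathcal LX .
\end{gather*}
We write $\Div$ for the divergence in $(\tau,x)$. In the similarity variables of $z$ we have $\partial_sw=-\tau^\alpha Zu$. We consider the functionals
\begin{align*}
E(\tau)&=\int_B\Big(\tfrac12(\partial_sw)^2+\tfrac12\big(|\nabla w|^2-(y\cdot\nabla w)^2\big)+\tfrac{\alpha(\alpha+1)}2w^2-\tau^{N+1}\Psi(\tau^{-\alpha}w)\Big)dy,\\
P(\tau)&=\int_{|x|<\tau}(\phi\,\ee+\alpha u^2)\,dx .
\end{align*}
For a function $\rho$ of $\phi$, let $\dot\rho=\phi\,d\rho/d\phi$, and put
\[
k=\dot\rho,\qquad Y=\rho J+ku\,\partial^*u+(\alpha k+\dot k)\phi^{-1}u^2X .
\]

Fix $x_1$. By Fubini's and Lebesgue's theorems, for almost every $T_1$ the divergence theorem applies to our fields on every truncation of the cone compactly contained in $D$, and, if $z\in D$,
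\begin{equation}\label{layer}
\iint_{\CC_z\cap\{\tau-|x|<\e\}}\big(|\partial u|^2+|x|^{-3/2}u^2\big)=O(\e).
\end{equation}
We call such vertices \emph{regular}.

\begin{lem}\label{ident}
For a regular vertex, as long as the closed sections lie in $D$,
\begin{align}
E'(\tau)&=\frac1\tau\int_{|x|=\tau}(Zu)^2+\int_{|x|<\tau}(G\,Zu-\alpha R),\label{iE}\\
P'(\tau)&=2E(\tau)+\int_{|x|<\tau}\phi\,Gu_\tau,\label{iP}\\
\frac d{d\tau}\int_{|x|<\tau}\ee&=\int_{|x|=\tau}\Big(\tfrac12(u_\tau+u_r)^2+\tfrac12|\gt u|^2-\Psi\Big)+\int_{|x|<\tau}Gu_\tau .\label{ie}
\end{align}
Inside the cone,
\begin{equation}\label{iY}
\Div Y=\rho(G\,Zu-\alpha R)+k(uh-2\Psi+uG)+\frac2\phi\big(k(Zu)^2+2\dot k\,uZu+\ddot k\,u^2\big).
\end{equation}
Moreover $|\iint_{\CC_z}\Div Y|\le K$ if $z\in D^\sharp$ and $\rho=\phi^N$. The same holds if $z\in D^\sharp$ is regular and $\rho=(-\log\phi)^{1-a}/(a-1)$.
\end{lem}

The proof is given in Appendix \ref{app}.

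\subsection{A uniform bound on the dissipation}

We begin with a rough estimate, which serves to handle $g$ under \eqref{A2}.

\begin{lem}\label{rough}
For $0<d\le1$, we have $\iint_{\{t_0<t\le T^\sharp(x)-d\}}|\partial u|^2\le Kd^{-3N}$.
\end{lem}

\begin{proof}
Let $z\in D^\sharp$ and $I=\iint_{\CC_z}\phi^{N+1}G^2$. With $\rho=\phi^N$, the last term of \eqref{iY} is $2N\phi^{N-1}(Zu+Nu)^2$, and the terms containing $G$ add up to $\phi^NG(Zu+Nu)$. By \eqref{AR},
\[
\iint_{\CC_z}\big(\phi^{N-1}(Zu+Nu)^2+\phi^N|u|^{p+1}\big)\le K+CI .
\]
Since $\phi^{N-1}u^2\le\phi^N|u|^{p+1}+\phi^{N-1-\alpha}$, the same bound holds for $\iint\phi^{N-1}(u^2+(Xu)^2)$. Integrating
\[
\Div(\phi^Nu\,\partial^*u)=\phi^N(u_\tau^2-|\nabla u|^2+uh+uG)+2N\phi^{N-1}uXu,
\]
we then get $\iint\phi^N(|\nabla u|^2-u_\tau^2)\le K+CI$. Now, with $r=|x|$,
\begin{align*}
\phi(|\nabla u|^2-u_\tau^2)+2(Xu)^2&=\tfrac12(\tau+r)^2(u_\tau+u_r)^2+\tfrac12(\tau-r)^2(u_\tau-u_r)^2+\phi|\gt u|^2\\
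&\ge(\tau-r)^2|\partial u|^2 .
\end{align*}
Hence $I'=\iint\phi^{N-1}(\tau-r)^2|\partial u|^2\le K+CI$. On the other hand, $(H_g)$ gives $I\le K+C\ell^2I'$. For $\ell$ small we obtain $\iint_{\CC_z}(\tau-r)^{2N}|\partial u|^2\le I'\le K$.

Finally, use the vertices $(x_j,T^\sharp(x_j)-d/4)$, where $(x_j)$ is a $d/8$-net of $\overline B(x_0,\ell+\ell')$ with at most $Cd^{-N}$ points. Each point of the region of integration satisfies $\tau-r\ge d/2$ for one of them.
\end{proof}

Let $\Sp$ be the unit sphere, and let $W_z(s)\in L^2(\Sp)$ be the trace of $w(s)$ on $\partial B$, for the vertex $z$. If $z\in D$ is regular, the total dissipation is
\begin{equation}\label{flux}
\mathcal F(z)=\int_{-\log\tau_0}^\infty\|\partial_sW_z\|_{L^2(\Sp)}^2ds=\int_{|x|<\tau_0}(Zu)^2\big|_{\tau=|x|}\,\frac{dx}{|x|}.
\end{equation}

\begin{pro}\label{pflux}
For all $z\in D^\flat\cup\{z_0\}$, with the restriction $s<s^*$ when $z=z_0$,
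\begin{equation}\label{main}
\int\|\partial_sW_z\|^2_{L^2(\Sp)}ds+\iint_{\CC_z}(|G\,Zu|+R_+)\le K,\qquad E(\tau)\le K,\qquad P(\tau)\le K\tau .
\end{equation}
Moreover, for $\tau_1<\tau_2\le\tau_0$,
\begin{equation}\label{mono}
E(\tau_1)\le E(\tau_2)+\iint_{\CC_z\cap\{\tau<\tau_2\}}(|G\,Zu|+\alpha R_+).
\end{equation}
\end{pro}

\begin{proof}
Every vertex in the statement is a limit from below of regular vertices of $D^\flat$. By (P1), Fatou's lemma and weak lower semicontinuity, it is enough to treat the latter. For them, \eqref{mono} follows from \eqref{iE}.

Let $\sigma=-\log\phi$ and $\rho=\sigma^{1-a}/(a-1)$, so that $k=\sigma^{-a}$. The last term of \eqref{iY} equals
\[
2k\phi^{-1}\big((Zu+a\sigma^{-1}u)^2+a\sigma^{-2}u^2\big).
\]
We introduce the following integrals over $\CC_z$:
\begin{align*}
I_1&=\iint k|u|^{p+1},& I_2&=\iint k\phi^{-1}\big((Zu)^2+\sigma^{-2}u^2\big),\\
I_3&=\iint\tau^{-3/2}\phi|\partial u|^2,& I_4&=\iint k^{-1}\phi\,G^2 .
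\end{align*}
The integrals $I_1,I_3,I_4$ are finite by (P1), and $I_2$ is finite by Lemma \ref{ident}.

\emph{Step 1: we claim that}
\begin{equation}\label{I4}
I_4\le K+C\ell^{1/4}I_3 .
\end{equation}
Assume \eqref{A1}. Considering separately the cases $|\partial u|\ge\phi^{-1/4}$ and $|\partial u|<\phi^{-1/4}$, we find $k^{-1}\phi G^2\le C+C\phi|\partial u|^2$. This gives \eqref{I4}.

Assume \eqref{A2}. Since $\beta$ is monotone along rays, $\beta(x)\ge K^{-1}e^{-1/|x-x_0|}$ for all $x\neq x_0$. Take a point $(x,t)$ of $\CC_z$ with $\tau\ge r$. It lies in $D^\flat$, and $t\le T_0-r$. If $|x-x_0|\le r/2$, then $T^\sharp(x)-t\ge r/2$. Otherwise $T^\sharp(x)-t\ge\beta(x)/2\ge K^{-1}e^{-2/r}$. Lemma \ref{rough} thus gives
\[
\iint_{\CC_z\cap\{\tau\ge r\}}(1+|\partial u|^2)\le Ke^{6N/r}.
\]
Where $\sigma>16N/\tau$, we have $k^{-1}\phi\le Ce^{-14N/\tau}$. Summing over dyadic intervals $r\le\tau\le2r$, we see that this region contributes at most $K$ to $I_4$. Elsewhere $k^{-1}\le C\tau^{-5/4}$, and the contribution is at most $K+C\ell^{1/4}I_3$. This proves \eqref{I4}.

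\emph{Step 2: combining the identities.} Let $b=1+\tau^{1/2}$. By \eqref{iP},
\begin{equation}\label{comb}
\Big(bE-\frac{P}{4\tau^{1/2}}\Big)'=bE'+\frac P{8\tau^{3/2}}-\frac1{4\tau^{1/2}}\int_{|x|<\tau}\phi\,Gu_\tau .
\end{equation}
Since $z\in D$, H\"older's and Sobolev's inequalities give $\int_{|x|<\tau}u^2=O(\tau^{4/3})$. So the bracket on the left tends to $0$ with $\tau$.

We integrate \eqref{comb} on $(0,\tau_0)$, use \eqref{iE}, and add $\lambda$ times the integral of \eqref{iY}. Here $\lambda\ge1$ is fixed below, and $\ell$ is so small that $\lambda\rho\le1$ and $\lambda k\sigma\le1$ in $\CC_z$. By \eqref{AR},
\begin{multline*}
\mathcal F(z)+\tfrac1{16}I_3+c\lambda(I_1+I_2)\\
\le K+C\iint_{\CC_z}\Big(R_++\tau^{-3/2}\phi|\Psi|+|G|\big(|Zu|+\sigma^{-1}|u|\big)+\tau^{-1/2}\phi|Gu_\tau|\Big),
\end{multline*}
with $c$ and $C$ independent of $\lambda$. Splitting at $|u|^{p+1}=\phi^{-1/2}$, we deduce from $(H'_f)$ that
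\[
R_+\le Ck|u|^{p+1}+C\phi^{-1/2},
\]
and $\phi^{-1/2}$ is integrable on $\CC_z$. Also $\tau^{-3/2}\phi\le\phi^{1/4}\le Ck$. The right-hand side is therefore at most $K+C(I_1+I_2+I_4+\ell I_3)$. We use \eqref{I4}, and we choose first $\lambda$ large, then $\ell$ small. This yields
\[
\mathcal F(z)+I_1+I_2+I_3+I_4\le K,
\]
and the first bound of \eqref{main} follows. The second comes from \eqref{mono} with $\tau_2=\tau_0$. Finally, \eqref{iP} gives $P(\tau)\le K\tau+C\tau^{3/2}(1+I_3)\le K\tau$.
\end{proof}

\subsection{Non-concentration on spheres}

Let $\omega\in\Sp$, $l>0$ and $0<\theta\le1$. The \emph{box} with these parameters and centre $\bar z$ is
\[
Q=\bar z+\big\{(\xi,\varsigma)\in\R^N\times\R:\ |\varsigma+\xi\cdot\omega|\le l\theta^2,\ \ |\varsigma-\xi\cdot\omega|\le l,\ \ |\xi^\perp|\le l\theta\big\},
\]
where $\xi^\perp=\xi-(\xi\cdot\omega)\omega$. We write $3Q$ for the box with $l$ replaced by $3l$.

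\begin{lem}\label{box}
If $3Q\subset D^\flat$, then $\iint_Q|u|^{p+1}\le K$ and $\iint_Q|\partial u|^2\le K\theta^{-2}$. If in addition $\psi$ is a Lipschitz function on $\Omega\subset\R^N$ such that $\{x\}\times[\psi(x)-l\theta^2/5,\psi(x)]\subset Q$ for all $x\in\Omega$, then
\begin{equation}\label{graph}
\int_\Omega|u(x,\psi(x))|^qdx\le K\theta^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The box $Q$ is the image of a unit box $Q_1$ (with $l=\theta=1$) under a map $\Phi$ made of a Lorentz boost, a dilation of ratio $l\theta$ and a translation. Let $v=(l\theta)^\alpha u\circ\Phi$. The operator $Z$ and the measure $dx/|x|$ on a light cone are Lorentz invariant. The last integral in \eqref{flux} is also invariant under our scaling, because $2\alpha=N-1$.

For $z'\in Q_1$ and $|\xi|\le1$, the point $z'+(-\xi,|\xi|)$ belongs to $3Q_1$, and $z'$ lies on its backward cone. Integrating the bound $\mathcal F\le K$ over the vertices of $3Q_1$, we get
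\[
\iint_{Q_1}\int_{|\xi|\le1}\big(\xi\cdot\nabla v(z')-|\xi|\,\partial_tv(z')+\alpha v(z')\big)^2\frac{d\xi}{|\xi|}\,dz'\le K .
\]
The functions $\xi_1,\dots,\xi_N,|\xi|,1$ are linearly independent. Hence $\|v\|_{H^1(Q_1)}\le K$. Since $p+1$ is the Sobolev exponent of $\R^{N+1}$, the first two bounds follow on returning to $u$. Integrating $\partial_t|u|^q$ along vertical segments, we bound the left-hand side of \eqref{graph} by
\[
\frac C{l\theta^2}\iint_Q|u|^q+C\iint_Q|u|^{\frac{p+1}2}|\partial_tu|\le\frac K{l\theta^2}|Q|^{\frac1{N+1}}+\frac K\theta\le\frac K\theta .\qedhere
\]
\end{proof}

Let $\Sp(\omega,\theta)$ be the spherical cap with centre $\omega$ and radius $\theta\le1$. For a function $W$ on $\Sp$, we put
\[
\mu(W,\theta)=\sup_{\omega\in\Sp}\|W\|_{L^2(\Sp(\omega,\theta))},\qquad\Lambda(W)=\int_\Sp|W|^q .
\]
By H\"older's inequality,
\begin{equation}\label{holder}
\|W\|^q_{L^2(\Sp(\omega,\theta))}\le C\theta\int_{\Sp(\omega,\theta)}|W|^q .
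\end{equation}

\begin{lem}\label{nc}
For every $\eta>0$ there is $\e>0$ with the following property. Let $r>0$, $t\ge t_0+r$, $0<\theta\le1$ and $(\bar x,t+r)\in D^\flat\cup\{z_0\}$, with $s^*=\infty$ if this point is $z_0$. Assume that
\begin{equation}\label{room}
T^\flat(x)>t+r-|x-\bar x|+\tfrac13r\theta^2\qquad\text{for }\ r/2\le|x-\bar x|\le r .
\end{equation}
Then $\mu\big(r^\alpha u(\bar x+r\,\cdot\,,t),\,\e\theta\big)\le\eta$.
\end{lem}

\begin{proof}
Fix $\omega\in\Sp$. Let $Q$ be the box with centre $(\bar x+r\omega,t)$ and parameters $\omega$, $l=r/20$, $\theta$. Then $3Q$ lies in the closed backward cone of the point
\[
(\bar x+\hat r\omega,\ t+r-\hat r+6l\theta^2),\qquad\hat r=r-3l(1-\theta^2).
\]
By \eqref{room}, $3Q\subset D^\flat$. For $r\le r'\le1.01\,r$, let $W_{r'}(\omega')=(r')^\alpha u(\bar x+r'\omega',t+r-r')$. The points $(\bar x+r'\omega',t+r-r')$ with $\omega'\in\Sp(\omega,\theta/100)$ form a graph to which \eqref{graph} applies. Since $\alpha q=N$, this gives
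\[
\int_r^{1.01r}\int_{\Sp(\omega,\theta/100)}|W_{r'}|^q\,d\omega'\,\frac{dr'}{r'}\le\frac K\theta .
\]
Given $\e\le10^{-4}$, we can thus find $r'\in[r,(1+\sqrt\e)r]$ for which the inner integral is at most $K\e^{-1/2}\theta^{-1}$. By \eqref{holder}, $\|W_{r'}\|_{L^2(\Sp(\omega,\e\theta))}\le K\e^{1/(2q)}$. Finally, \eqref{main} for the vertex $(\bar x,t+r)$ gives
\[
\|W_{r'}-W_r\|^2_{L^2(\Sp)}\le K\log(r'/r)\le K\sqrt\e .\qedhere
\]
\end{proof}

With $C_0$ as in \eqref{AR}, let $\mathcal Q(W)=\int_\Sp\big(C_0|W|^{p+1}-\frac14|\nabla W|^2\big)$.

\begin{lem}\label{sphere}
Let $W\in H^1(\Sp)$, $W_0\in L^q(\Sp)$ and $0<\theta\le1$. If $\mu(W,\theta)\le1$, then
\begin{equation}\label{GN}
\int_\Sp|W|^{p+1}\le C\mu(W,\theta)^{p-1}\int_\Sp|\nabla W|^2+\frac C\theta\Lambda(W_0)+\frac C{\theta^2}\|W-W_0\|_{L^2}^2 .
\end{equation}
Consequently, there is $\eta_0>0$ such that:
\begin{itemize}
\item[(a)] $\mathcal Q(W)\le C\theta^{-1}\Lambda(W)$ if $\mu(W,\theta)\le2\eta_0$;
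\item[(b)] $\mathcal Q(W)\le C(\Lambda(W)+\Lambda(W)^2)$ in all cases;
\item[(c)] $\mathcal Q(W)\le C(1+\Lambda(W_0)^2)$ if $\|W-W_0\|_{L^2}\le\eta_0$.
\end{itemize}
\end{lem}

\begin{proof}
Cover $\Sp$ by caps of radius $\theta$ with bounded overlap, and denote means over a cap by a bar. Since $p+1=2+\frac4{N-1}$, the Gagliardo--Nirenberg and Poincar\'e inequalities give, on each cap,
\[
\int|W-\overline W|^{p+1}\le C\mu(W,\theta)^{p-1}\int|\nabla W|^2 .
\]
Moreover $|\overline W|\le C\theta^{-\alpha}$, that is $|\overline W|^{p-1}\le C\theta^{-2}$. Either $|\overline W|\le2|\overline W_0|$ or $|\overline W|\le2|\overline W-\overline W_0|$, so
\[
|\overline W|^{p+1}\le C\theta^{-1}|\overline W_0|^q+C\theta^{-2}|\overline W-\overline W_0|^2 .
\]
Jensen's inequality and summation give \eqref{GN}. Item (a) follows with $W_0=W$ and $\eta_0$ small. For (c), choose $\theta=\min(1,c/\Lambda(W_0))$, so that $\mu(W_0,\theta)\le\eta_0$ by \eqref{holder}. The same choice with $W_0=W$ gives (b).
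\end{proof}

\subsection{The upper bound in $\HH$}

From now on the vertex is $z_0$, $\tau=e^{-s}$ and $W=W_{z_0}$. We set
\[
\mathcal N=\|(w,\partial_sw)\|_\HH^2,\qquad V=\int_B|w|^{p+1},\qquad A=\int_B\big((1-|y|^2)|\nabla w|^2+w^2\big).
\]

\begin{pro}\label{pH}
For $s_0\le s<s^*$, we have $\mathcal N(s)+V(s)\le K$.
\end{pro}

\begin{proof}
\emph{Step 1: reduction to a bound on $A$.} For $0<\varrho<1$, condition \eqref{room} holds with $\bar x=x_0$, $r=\varrho\tau$ and $\theta^2=1-\varrho$. Apply Lemma \ref{nc}, and then \eqref{GN} with both functions equal to $\varrho^\alpha w(\varrho\,\cdot\,,s)$. Integrating in $\varrho$, we obtain for every $\kappa>0$
\[
V\le\kappa\int_B|\gt w|^2+K_\kappa\int_B\frac{|w|^q}{|y|\sqrt{1-|y|}}\,dy .
\]
The divergence of the field $\frac y{|y|}(1-2|y|)\sqrt{1-|y|}$ is at least $\frac c{|y|\sqrt{1-|y|}}-C$. Integrating by parts and using $q-1=\frac{p+1}2$, we bound the last integral by
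\[
C\int_B\big(\sqrt{1-|y|}\,|w|^{q-1}|\nabla w|+|w|^q\big)\le CV^{1/2}A^{1/2}.
\]
Thus $V\le2\kappa\mathcal N+K_\kappa A$. The bound $E\le K$ gives $\mathcal N\le K+CV$. Taking $\kappa$ small, we get
\begin{equation}\label{NA}
\mathcal N+V\le K(1+A).
\end{equation}

\emph{Step 2: the interior.} Let $\nu\in(0,\frac12)$. Covering by finitely many boxes with $\theta=1$, we deduce from \eqref{graph} that $\int_{|y|<1-\nu/2}|w|^q\le K_\nu$.

Next, cover $\{|y|\le1-\nu\}$ by finitely many annuli $\{\nu/10<|y-y_j|<\nu/5\}$ with $|y_j|\le1-4\nu/5$. Condition \eqref{room} holds with $\theta=1$ whenever $|\bar x-x_0|+2r<\tau$. Hence Lemma \ref{nc} and \eqref{GN} apply to the spheres centred at $y_j$ which make up these annuli. They give, for every $\kappa>0$,
\begin{equation}\label{int}
\int_{|y|<1-\nu}|w|^{p+1}\le\kappa A+K_{\kappa,\nu}.
\end{equation}

\emph{Step 3: the bound on $A$.} The inequality $P\le K\tau$ gives $A\le K+C\int_B(1-|y|^2)|w|^{p+1}$. Splitting the integral at $|y|=1-\nu$ and using \eqref{NA} and \eqref{int}, we find
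\[
A\le K\nu(1+A)+C\kappa A+K_{\kappa,\nu}.
\]
For $\nu$ and $\kappa$ small this yields $A\le K$, and \eqref{NA} concludes the proof.
\end{proof}

\subsection{The unweighted energy and conclusion of the proof}

By (P2), we have $m(s)\ge c$ for $s_0\le s<s^*$. We also use the following consequence of (P2).
\begin{itemize}
\item[(P3)] Suppose that the closed sections of a backward cone lie in $D$ for $t<t_*$, where $t_*$ is below the vertex. If $(u,\partial_tu)$ stays bounded in $H^1\times L^2$ on them as $t\to t_*$, then the closed section at time $t_*$ lies in $D$.
\end{itemize}
Indeed, apply (P2) at a point of that section with $r=t_*-t\to0$, and use $\int_{B(x,r)}u^2=O(r^{4/3})$.

\begin{lem}\label{unw}
There is $K_1\ge1$ such that the following holds for every interval $I\subset[s_0,s^*)$ and all $s'\le s$ in $I$.

i) If $\bar s\in I$ and $\|W-W(\bar s)\|_{L^2}\le\eta_0/2$ on $I$, then
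\[
m(s)\le K_1e^{-(s-s')/2}m(s')+K_1m(\bar s).
\]

ii) If $0<\theta\le1$ and $\mu(W,\theta)\le\eta_0$ on $I$, then
\[
m(s)\le K_1e^{-(s-s')/2}m(s')+K_1\theta^{-2}.
\]

iii) If $s^*=\infty$, then $\limsup_{s\to\infty}V(s)\ge c$.
\end{lem}

\begin{proof}
We argue as if $z_0$ were regular. To justify this, carry out the computation for regular vertices $(x_0,T_0-\e)$. Their functions $(w,\partial_sw)$ converge in $H^1\times L^2$ as $\e\to0$, locally uniformly on $[s_0,s^*)$, so the integrated inequalities pass to the limit.

Let $\mathcal E(s)=\tau\int_{|x-x_0|<\tau}\ee$ and $\Upsilon=V+V^{2/(p+1)}+e^{-s}$. We have $\Upsilon\le K$ by Proposition \ref{pH}, and
\[
c\,m-C\Upsilon\le\mathcal E\le Cm+C\Upsilon .
\]
By \eqref{ie} and $(H_g)$, $\frac d{ds}\mathcal E\le-\mathcal E+\mathcal Q(W)+Ce^{-s}(1+m)$. Since $\ell$ is small, this gives
\begin{equation}\label{dE}
\frac d{ds}\mathcal E\le-\frac34\mathcal E+\mathcal Q(W)+C\Upsilon .
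\end{equation}
We also have the trace inequality
\begin{equation}\label{trace}
\Lambda(W)\le C\int_B\big(|w|^{q-1}|\nabla w|+|w|^q\big)\le CV^{1/2}m^{1/2}\le Km^{1/2}.
\end{equation}
In case i), Lemma \ref{sphere}(c) gives $\mathcal Q(W)\le Km(\bar s)$. In case ii), Lemma \ref{sphere}(a) gives $\mathcal Q(W)\le K\theta^{-1}m^{1/2}\le\frac14\mathcal E+K\theta^{-2}$. In both cases we conclude by integrating \eqref{dE}.

For iii), suppose that $V\le\e$ for $s$ large, with $\e$ small. Lemma \ref{sphere}(b) and \eqref{trace} give $\mathcal Q(W)\le C\e^{1/2}(1+m)$. Then \eqref{dE} yields $\limsup m\le C\e^{1/2}+C\e^{2/(p+1)}$. This contradicts $m\ge c$ if $\e$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Step 1: if $s^*>s_0$, then $s^*=\infty$.} Suppose that $s^*<\infty$. By \eqref{main}, $\|W(s)-W(s')\|_{L^2}^2\le K|s-s'|$. So Lemma \ref{unw}\,i) applies on some interval $[\bar s,s^*)$, and $m$ is bounded there. This contradicts (P3).

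\emph{Step 2: the closed cone meets $\Gamma$ only at $z_0$.} Otherwise, let $(x_*,t_*)$ be a lowest point of the intersection, so that $0<t_*<T_0$. Since $T$ is $1$-Lipschitz, the null segment joining this point to $z_0$ lies in $\Gamma$. Thus \eqref{A2} fails, \eqref{A1} holds, and our results apply at every point of $\Gamma$. Take $\ell<t_*$, and replace $z_0$ by the point of the segment at time $\min(t_*+\ell/4,T_0)$. For this vertex $s_0<s^*<\infty$, which contradicts Step 1.

Hence $s^*=\infty$, and the upper bounds of the theorem follow from Propositions \ref{pflux} and \ref{pH}.

\emph{Step 3: the lower bound.} View $w$ as a function on the unit sphere of $\R^N\times\R^2$ which depends only on $y\in\R^N$. The surface measure projects to a multiple of $dy$, and the squared gradient is $|\nabla w|^2-(y\cdot\nabla w)^2$. Sobolev's inequality in dimension $N+1$ therefore gives $V\le C\mathcal N^{(p+1)/2}$. Consequently
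\[
c\,\mathcal N-C\mathcal N^{\frac{p+1}2}-Ce^{-s}\le E\le C\mathcal N+C\mathcal N^{\frac{p+1}2}+Ce^{-s}.
\]
Suppose that $\mathcal N(s_n)\le\e$ along a sequence $s_n\to\infty$, with $\e$ small. By \eqref{main}, the integral in \eqref{mono} tends to $0$ with $\tau_2$. So, for $n$ large, $E\le C\e$ for all $s\ge s_n$. Since $\mathcal N$ is continuous, it follows that $\mathcal N\le C\e$, and hence $V\le C\e$, for all $s\ge s_n$. For $\e$ small enough this contradicts Lemma \ref{unw}\,iii).
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

Item ii) is item i) written in the original variables. It remains to do three things:
\begin{itemize}
\item show that $m$ varies slowly, which includes item iii);
\item prove the upper bound in i);
\item prove the lower bound in i), by extending the energy estimate to a wider cone.
\end{itemize}

\subsection{Slow variation of the norm}

Cut $[s_0,\infty)$ into consecutive intervals on which $\int\|\partial_sW\|_{L^2}ds$ equals $\eta_0/2$; the last one, if there is one, may carry less. On each interval, Lemma \ref{unw}\,i) bounds $m$ by $2K_1$ times its value at the left endpoint. Hence
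\[
\log m(s)\le K+K\int_{s_0}^s\|\partial_sW\|_{L^2}.
\]
The right-hand side is $o(\sqrt s)$, because $\|\partial_sW\|_{L^2}$ is square integrable. As $m\ge c$, item iii) follows.

Now fix $L\ge1$ with $e^{L/2}\ge4K_1^2$. By the same square integrability, there is $S\ge s_0+2L$ such that
\begin{equation}\label{osc}
\|W(s')-W(s'')\|_{L^2}\le\eta_0/2\qquad\text{for }s',s''\in[s-2L,s]\text{ and }s\ge S .
\end{equation}

\begin{lem}\label{slow}
There is $s_1\ge S$ such that, for all $s\ge s_1$,
\begin{equation}\label{back}
m(s-L)\le2K_1m(s),\qquad\text{and}\qquad m(s')\le Ke^{(s-s')/2}m(s)\quad\text{for }s_1\le s'\le s+1 .
\end{equation}
\end{lem}

\begin{proof}
For $s\ge S$, \eqref{osc} and Lemma \ref{unw}\,i) with $\bar s=s$ give
\[
m(s-L)\le K_1e^{-L/2}m(s-2L)+K_1m(s).
\]
If $m(s-L)>2K_1m(s)$, it follows that $m(s-2L)>2K_1m(s-L)$. We can then repeat the argument at $s-L$, $s-2L$, and so on. This gives $m(s-nL)\ge2^nc$ for the integer $n$ such that $s-nL\in[S-L,S)$. Since $m$ is bounded on that interval, this is impossible for $s$ large. The first inequality is proved.

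The second follows by iterating the first, since $2K_1\le e^{L/2}$. Intermediate times are handled by the bound $m(s')\le2K_1m(s'')$ for $s''\le s'\le s''+L$, which is again Lemma \ref{unw}\,i).
\end{proof}

\subsection{The upper bound}

Let $s$ be large, so that $\tau=e^{-s}\le\ell'$. Since $\beta$ is monotone along rays, $\beta(x)\ge\gamma(s)\tau$ for $|x-x_0|\ge\tau$. Hence \eqref{room} holds with
\[
\bar x=x_0,\qquad r=e^{1-s},\qquad t=T_0-r,\qquad\theta^2=\gamma(s)/2 .
\]
By Lemma \ref{nc}, $\mu(W(s-1),\e\theta)\le\eta_0/2$ for some $\e$ independent of $s$. By \eqref{osc}, $\mu(W,\e\theta)\le\eta_0$ on all of $[s-L,s]$. Lemma \ref{unw}\,ii) and \eqref{back} now give
\[
m(s)\le2K_1^2e^{-L/2}m(s)+\frac K{\gamma(s)}\le\frac12m(s)+\frac K{\gamma(s)},
\]
which is the upper bound.

\begin{rem}
At a non-characteristic point, Lemma \ref{nc} applies to $W(s)$ for all $s\ge s_0$ with a fixed $\theta$. Lemma \ref{unw}\,ii) and Lemma \ref{rough} then bound $m$ directly for $s\ge s_0+1$. As in \cite{H}, this bound depends on $u$ only through $\delta_0$, the time $t_0$, and the norm of $(u,\partial_tu)(t_0)$ on $B(x_0,\ell/\delta_0)$.
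\end{rem}

\subsection{The lower bound}

Let $s$ be large, and write $\tau=e^{-s}$, $t=T_0-\tau$, $\delta=\delta(t)$ and $\mathcal M=m(s)/\tau$. Suppose that
\begin{equation}\label{contra}
\delta\mathcal M=\gamma(s)m(s)\le\e .
\end{equation}
We will reach a contradiction if $\e$ is small enough, independently of $s$. Since $m\ge c$, we may assume that $\delta\le\tau/8$.

Choose $d\in(\delta,2\delta)$ such that the vertex $(x_0,T_0+d)$ is regular. For a time $t'$, let $\tau'=T_0-t'=e^{-s'}$, and let $B'=\overline B(x_0,\tau'+d)$ be the section of this wider cone. At the time $t_1=T_0-e^{-s_1}$, and for $s$ large, $B'\times\{t_1\}$ lies in a fixed compact subset of $D$. At the time $t+\delta$, $B'$ contains $\overline B(x_0,\tau)$, and so it contains a point where $T=t+\delta$. Hence there is a first time $t_*\in(t_1,t+\delta]$ at which the wider cone meets $\Gamma$. For $t_1\le t'<t_*$ we have $d\le\tau'$ and $s'\le s+1$, and we set
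\[
\mathcal I(t')=\int_{B'}|\partial u(x,t')|^2dx .
\]

Assume that $2^{N-1}d\,\mathcal I\le\eta_0^2$ on some interval starting at $t_1$. Let $t'$ belong to it, and let $\tau'\le r\le\tau'+d$. By the Cauchy--Schwarz inequality along rays,
\[
\big\|r^\alpha u(x_0+r\,\cdot\,,t')-(r/\tau')^\alpha W(s')\big\|_{L^2(\Sp)}^2\le2^{N-1}d\,\mathcal I(t')\le\eta_0^2 .
\]
We may thus use Lemma \ref{sphere}(c), together with \eqref{trace} and \eqref{back}. Whenever the left-hand side is defined, we obtain
\begin{equation}\label{shell}
\int_{|x-x_0|=r}\Big(\Psi(u)-\tfrac14|\gt u|^2\Big)\le\frac{Km(s')}{(\tau')^2}\le\frac{K\mathcal M}{\tau'}\,e^{-(s-s')/2}.
\end{equation}

We use \eqref{shell} twice. First we integrate it over $r\in(\tau',\tau'+d)$. Since $\int_{|x-x_0|<\tau'}|\Psi|\le K/\tau'\le K\mathcal M$ by Proposition \ref{pH}, we get
\[
\int_{B'}\ee\ge\tfrac14\mathcal I(t')-K\mathcal M .
\]
Then we insert \eqref{shell} with $r=\tau'+d$ in the identity \eqref{ie} for the wider cone. As $dt'=\tau'ds'$, the time integral of the right-hand side of \eqref{shell} is at most $K\mathcal M$. With $(H_g)$, this gives
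\[
\int_{B'}\ee\le K\mathcal M+C\int_{t_1}^{t'}\mathcal I .
\]
By Gronwall's lemma, $\mathcal I\le K_2\mathcal M$ on the interval considered. Here $K_2$ is independent of $s$ and $\e$, and we may take it so large that $\mathcal I(t_1)\le K_2\mathcal M$.

If $2^NK_2\e<\eta_0^2$, then \eqref{contra} shows that the assumption $2^{N-1}d\,\mathcal I\le\eta_0^2$ holds at $t_1$ and is strictly improved. By continuity, $\mathcal I\le K_2\mathcal M$ on all of $[t_1,t_*)$. The $L^2$ norm of $u$ on $B'$ is then bounded too, by integration in time. This contradicts (P3).

Therefore $\gamma(s)m(s)>\e$ for all large $s$, and Theorem \ref{t2} is proved.\qed

\appendix
\section{Some identities related to the dilation multiplier}\label{app}

We prove Lemma \ref{ident}. In the variables $(\tau,x)$, the identities of (P1) are
\[
\partial_\tau\ee-\dv(u_\tau\nabla u)=Gu_\tau,\qquad\partial_\tau(u_\tau\nabla u)-\dv(\nabla u\otimes\nabla u)+\nabla\mathcal L=G\nabla u .
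\]
The first one gives \eqref{ie}. Testing the equation with $u$ gives
\[
\Div(u\,\partial^*u)=u_\tau^2-|\nabla u|^2+u(h+G).
\]
Multiply these three identities by $\tau$, $x$ and $\alpha$ respectively, and add them. Since $\alpha(p+1)=N+1$, we find
\begin{equation}\label{divJ}
\Div J=G\,Zu+\alpha uh-(N+1)\Psi=G\,Zu-\alpha R .
\end{equation}
With $\partial\phi=(2\tau,-2x)$, we also have
\[
\partial^*u\cdot\partial\phi=2Xu,\qquad X\cdot\partial\phi=2\phi,\qquad J\cdot\partial\phi=2Zu\,Xu+2\phi\mathcal L .
\]

\emph{Proof of \eqref{iE} and \eqref{iP}.} Let $U=\frac\alpha{2\tau}u^2x$ and $\widetilde J=J+(\dv U,-\partial_\tau U)$. This field has the same divergence as $J$. On the cone $\phi=0$, the added field contributes $2\alpha uZu$ to the product with $\partial\phi$, so that $\widetilde J\cdot\partial\phi=2(Zu)^2$. Substituting $\tau u_\tau=Zu-x\cdot\nabla u-\alpha u$, we check that $E$ is the integral of the time component $\widetilde J^0$ over $\{|x|<\tau\}$. The divergence theorem gives \eqref{iE}.

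Since $J^0=\tau\ee+u_\tau x\cdot\nabla u+\alpha uu_\tau$, we can also write
\[
E=\int_{|x|<\tau}(\tau\ee+u_\tau x\cdot\nabla u)+\frac\alpha2\frac d{d\tau}\int_{|x|<\tau}u^2 .
\]
Multiplying the energy identity by $\phi$ and integrating, we get \eqref{iP}.

\emph{Proof of \eqref{iY}.} Add the following three identities, with $n=\alpha k+\dot k$, and use \eqref{divJ}:
\begin{align*}
\Div(\rho J)&=\rho\Div J+2k\phi^{-1}Zu\,Xu+k(|\nabla u|^2-u_\tau^2-2\Psi),\\
\Div(ku\,\partial^*u)&=k(u_\tau^2-|\nabla u|^2+uh+uG)+2\dot k\phi^{-1}uXu,\\
\Div(n\phi^{-1}u^2X)&=2\phi^{-1}(n\,uZu+\dot n\,u^2).
\end{align*}

\emph{Integration of \eqref{iY}.} In both cases of the lemma, we show that $\iint_{\CC_z}\Div Y$ equals the integral of $Y^0$ over the base, and that this integral is bounded by $K$. This is clear for $\rho=\phi^N$.

For the logarithmic weight, multiply $Y$ by $\chi(\phi/\e)$, where $\chi$ is nondecreasing, $\chi=0$ on $(0,1)$ and $\chi=1$ on $(2,\infty)$. We have
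\[
|Y\cdot\partial\phi|\le C\rho\,(\tau^2|\partial u|^2+u^2+\phi|\Psi|).
\]
On the set $\{\phi<2\e,\ r\le\tau\le2r\}$ we have $\tau-|x|\le2\e/r$ and
\[
\tau^2|\partial u|^2+u^2\le Cr^{3/2}\big(|\partial u|^2+|x|^{-3/2}u^2\big).
\]
By \eqref{layer} and summation over dyadic $r$, the error created by the cut-off is $O(\rho(2\e))$, which tends to $0$. The last term of \eqref{iY} is nonnegative and the others are integrable, so we can let $\e\to0$.

On the base, the only singular part of $Y^0$ is bounded by $Ck\,u^2/(\tau_0-|x|)$. Its integral is at most $K$. Indeed, $\int_{|x|=r}u^2\le K$ for all $r\le\tau_0$ by the trace inequality, and $\int_0^{\tau_0}k\,dr/(\tau_0-r)\le C$ because $a>1$.\qed

\begin{thebibliography}{99}
\bibitem{AM} C. Antonini and F. Merle, Optimal bounds on positive blow-up solutions for a semilinear wave equation, \emph{Internat. Math. Res. Notices} (2001), no. 21, 1141--1167.
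\bibitem{CZ} R. C\^ote and H. Zaag, Construction of a multisoliton blowup solution to the semilinear wave equation in one space dimension, \emph{Comm. Pure Appl. Math.} 66 (2013), 1541--1581.
\bibitem{GV} J. Ginibre and G. Velo, The global Cauchy problem for the non linear Klein--Gordon equation, \emph{Math. Z.} 189 (1985), 487--505.
\bibitem{H} M. A. Hamza, The blow-up rate for strongly perturbed semilinear wave equations in the conformal regime without a radial assumption, \emph{Asymptot. Anal.} 97 (2016); arXiv:1512.06884.
\bibitem{H26} M. A. Hamza, The blow-up rate for a log non-scaling invariant semilinear wave equation in the conformal regime, arXiv:2604.05202.
\bibitem{HS1} M. A. Hamza and O. Saidi, The blow-up rate for strongly perturbed semilinear wave equations, \emph{J. Dynam. Differential Equations} 26 (2014); arXiv:1311.7479.
\bibitem{HS2} M. A. Hamza and O. Saidi, The blow-up rate for strongly perturbed semilinear wave equations in the conformal case, \emph{Math. Phys. Anal. Geom.} 18 (2015); arXiv:1410.6444.
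\bibitem{HZ1} M. A. Hamza and H. Zaag, A Lyapunov functional and blow-up results for a class of perturbed semilinear wave equations, \emph{Nonlinearity} 25 (2012), 2759--2773.
\bibitem{HZ2} M. A. Hamza and H. Zaag, A Lyapunov functional and blow-up results for a class of perturbations for semilinear wave equations in the critical case, \emph{J. Hyperbolic Differ. Equ.} 9 (2012), 195--221.
\bibitem{HZ26} M. A. Hamza and H. Zaag, Blow-up rate for 1-d semilinear wave equations without scaling invariance at characteristic points, arXiv:2611.16004.
\bibitem{KSV} R. Killip, B. Stovall and M. Vi\c san, Blowup behaviour for the nonlinear Klein--Gordon equation, \emph{Math. Ann.} 358 (2014), 289--350.
\bibitem{MZ03} F. Merle and H. Zaag, Determination of the blow-up rate for the semilinear wave equation, \emph{Amer. J. Math.} 125 (2003), 1147--1164.
\bibitem{MZ05a} F. Merle and H. Zaag, Determination of the blow-up rate for a critical semilinear wave equation, \emph{Math. Ann.} 331 (2005), 395--416.
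\bibitem{MZ05b} F. Merle and H. Zaag, Blow-up rate near the blow-up surface for semilinear wave equations, \emph{Internat. Math. Res. Notices} (2005), no. 19, 1127--1156.
\bibitem{MZ07} F. Merle and H. Zaag, Existence and universality of the blow-up profile for the semilinear wave equation in one space dimension, \emph{J. Funct. Anal.} 253 (2007), 43--121.
\bibitem{MZ12a} F. Merle and H. Zaag, Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension, \emph{Amer. J. Math.} 134 (2012), 581--648.
\bibitem{MZ12b} F. Merle and H. Zaag, Isolatedness of characteristic points at blowup for a 1-dimensional semilinear wave equation, \emph{Duke Math. J.} 161 (2012), 2837--2908.
\end{thebibliography}

\end{document}
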